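\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[noadjust]{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hs}{\widehat{\mathfrak{s}}}
\newcommand{\cin}{c^{\mathrm{in}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

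\title{A short proof of convergence to equilibrium for\\
Smoluchowski's discrete coagulation equation with forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuehn and Throm proved that solutions of the discrete coagulation equation with
injection and removal converge exponentially to a unique equilibrium if the
coefficients satisfy a smallness condition. We give a short proof, based on the
fact that the growth of the mass distance between two solutions is controlled by
their pointwise minimum. Only the moments of the equilibrium then have to be
estimated. The argument needs a weaker smallness condition and gives the same
explicit rate in all polynomially weighted $\ell^1$-norms.
\end{abstract}

\section{Introduction}

\subsection{Forced coagulation and its long-time behaviour}

The subject of this article is the system
\begin{equation}\label{eq:Smol}
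 \ddt c_k=F_k(c)\coloneqq\CC_k(c)+s_k-r_kc_k,\qquad k\in\N,
\end{equation}
where
\begin{equation*}
 \CC_k(c)=\frac12\sum_{\ell=1}^{k-1}a_{k-\ell,\ell}c_{k-\ell}c_\ell
 -c_k\sum_{\ell=1}^{\infty}a_{k,\ell}c_\ell
\end{equation*}
is Smoluchowski's coagulation operator \cite{Smo17}. The unknown $c_k(t)$ is the
concentration of clusters of mass $k$. Such clusters merge with those of mass
$\ell$ at rate $a_{k,\ell}$, are supplied by the source $s_k$, and leave the
system, for instance by sedimentation, at rate $r_k$.

Kuehn and Throm \cite{KuT18} showed for a large class of unbounded kernels that,
under a smallness condition, \eqref{eq:Smol} has exactly one equilibrium and that
it attracts every solution exponentially fast. They adapt a method of Fournier
and Mischler \cite{FoM04} for coagulation-fragmentation, in which the growth rate
of the distance between two solutions $c$ and $d$ is bounded by a higher moment
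of $c+d$. This moment may initially be large or infinite, so one has to show that
it eventually becomes small along every solution. In \cite{KuT18} this takes a
chain of time-dependent moment estimates with explicit constants, obtained from
interpolation and a nonlinear Gr\"onwall lemma. The equilibrium is then found as
the limit of a trajectory. This requires the existence theory for the initial
value problem and a proof that the time derivative tends to zero.

Our proof needs none of these steps. We split off the common part $\min\{c,d\}$
of the two solutions. What remains of $c$ only coagulates with the common part or
with itself, and likewise for $d$. Coagulation of a remainder with itself
conserves its mass and cannot increase $\sum_kk\abs{c_k-d_k}$. For this distance,
$c+d$ may therefore be replaced by $2\min\{c,d\}$. If $d$ is an equilibrium with
a small moment, we obtain a contraction at all times, however large $c$ is. The
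same inequality, with other weights, bounds the moments of the equilibrium and
transfers the convergence to stronger norms.

Several ingredients have precedents. Testing with the weighted sign of $c-d$ is
classical \cite{BaC90,FoM04}, and our bound on the production of moments is of
the kind used in \cite{EMR05,KuT18}. For pure coagulation, Norris \cite{Nor99}
showed by monotone approximation that a moment bound on one solution suffices for
uniqueness. Lu and Mouhot \cite{LuM12} use the sign decomposition of a difference
of solutions in stability estimates for the Boltzmann equation. Equilibria of
\eqref{eq:Smol} were constructed without smallness in \cite{CrS82} for a class of
coefficients, and truncation followed by a fixed point theorem is a standard way
to find stationary states, see e.g.\ \cite{FLNV21}. For the continuous equation
with bounded kernel and bounded removal rate, a short proof of exponential
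stability is given in \cite[Theorem~1]{ACH23}. We use the same fixed point map,
but the stability estimate there involves both solutions and relies on the
boundedness of the kernel. Finally, \cite{BhT26} proves convergence to
equilibrium for coagulation-fragmentation with nearly constant kernels by a
perturbation argument.

\subsection{Assumptions and main results}

For $\mu\geq0$ let $\ell^1_\mu$ be the space of real sequences with
$\norm{x}_\mu\coloneqq\sum_{k\geq1}k^\mu\abs{x_k}<\infty$. These norms increase
with $\mu$. Throughout, we work under the assumptions of \cite{KuT18}: there are
constants $A_*,R_*>0$ such that, for all $k,\ell\in\N$,
\begin{gather}
 0\leq a_{k,\ell}=a_{\ell,k}\leq A_*(k^\alpha\ell^\beta+k^\beta\ell^\alpha)
 \quad\text{with } 0\leq\alpha\leq\beta\leq1,\label{eq:a}\\
 r_k\geq R_*k^\gamma\quad\text{with }
 \gamma>\lambda\coloneqq\max\{0,\alpha+\beta-1\},\label{eq:r}\\
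 s_k\geq0\quad\text{and}\quad
 \sigma_\mu\coloneqq\norm{s}_\mu/R_*<\infty\quad\text{for all }\mu\geq0.
 \label{eq:s}
\end{gather}
Our solutions are the global solutions of \cite[Definition~1.1]{KuT18}.

\begin{definition}\label{Def:solution}
A \emph{solution} with initial condition $\cin$ is a sequence of continuous
functions $c_k\colon[0,\infty)\to[0,\infty)$ such that $c(0)=\cin$,
equation \eqref{eq:Smol} holds for $t>0$, and
$c\in L^\infty([0,\infty),\ell^1_1)\cap C^1((0,\infty),\ell^1_\mu)$ for every
$\mu\geq1$. An \emph{equilibrium} is a solution which is constant in time.
\end{definition}

The main result reads as follows.

\begin{theorem}\label{Thm:main}
Assume \eqref{eq:a}--\eqref{eq:s}, let $m\coloneqq\max\{1,1+\beta-\gamma\}$ and
suppose that
\begin{equation}\label{eq:small}
 \kappa\coloneqq R_*-10A_*\sigma_m>0.
\end{equation}
Then \eqref{eq:Smol} has exactly one equilibrium $Q$, and all moments of $Q$ are
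finite. Every solution $c$ satisfies
\begin{equation}\label{eq:contraction}
 \norm{c(t)-Q}_1\leq\ee^{-\kappa(t-\tau)}\norm{c(\tau)-Q}_1
 \qquad\text{for }t\geq\tau>0,
\end{equation}
and for every $\mu\geq1$ there is a time $T_c>0$ such that
\begin{equation}\label{eq:convergence}
 \norm{c(t)-Q}_\mu\leq\ee^{-\kappa(t-T_c)}\qquad\text{for }t\geq T_c.
\end{equation}
\end{theorem}

This contains the result of Kuehn and Throm
\cite[Theorems~1.5 and~1.6]{KuT18}, whose hypotheses are those of the next
statement.

\begin{corollary}\label{Cor:KT}
Assume \eqref{eq:a}--\eqref{eq:s}. Let $\mu\geq1$ with
$\nu\coloneqq\mu+\beta>\max\{2-\alpha-\beta,1\}$, let $\hs_1\geq\sigma_1$ and
$\hs_\nu\geq\sigma_\nu$, and put
\begin{gather*}
 C_\mu=2^{\max\{\mu-2,0\}}\max\{\mu,\mu(\mu-1)\},\qquad
 \rho=\frac{\gamma}{\nu-1},\\
 p=\frac{\mu+\gamma-1}{1+\gamma-\alpha-\beta},\qquad q=\frac{p}{p-1},\qquad
 P=\frac{(2^\nu\nu)^pq^{1-p}}{p}\Bigl(\frac{A_*}{R_*}\Bigr)^p\,\hs_1^{\,1+p}.
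\end{gather*}
Suppose that
\begin{equation}\label{eq:KT}
 16C_\mu A_*(P+\hs_\nu)<R_*\qquad\text{or}\qquad
 8C_\mu A_*\bigl(2^{2+\rho}\,\hs_1^{\,\rho}(P+\hs_\nu)\bigr)^{\frac1{1+\rho}}<R_*.
\end{equation}
Then all conclusions of Theorem~\ref{Thm:main} hold, with $\kappa>\frac38R_*$.
\end{corollary}

\begin{remark}
Concerning $P$ and $C_\mu$ we only use $P\geq0$ and $C_\mu\geq1$. The corollary
thus holds with $p$ as printed in \cite{KuT18} whenever $P$ is defined. It also
holds with $\nu$ in place of $\mu$ in the formula for $p$, which is the exponent
produced by the moment estimates of \cite{KuT18}.
\end{remark}

The proofs of these two results do not use the solvability of the initial value
problem. Since it follows quickly from the same inequality, we also recover the
existence theorem \cite[Theorem~1.3]{KuT18}.

\begin{theorem}\label{Thm:existence}
Assume \eqref{eq:a}--\eqref{eq:s}. Every non-negative $\cin\in\ell^1_1$ is the
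initial condition of a solution. If $\beta\leq\gamma$, this solution is unique.
\end{theorem}

\begin{remark}
In \cite[Proposition~1.4]{KuT18}, uniqueness for the initial value problem is
stated if $\beta<\gamma$ or if \eqref{eq:KT} holds. For $\beta>\gamma$ the second
alternative is neither proved nor needed here, as Theorem~\ref{Thm:main} applies
to every solution.
\end{remark}

\subsection{Outline of the article}

Section~\ref{Sec:inequality} contains the functional inequality. We construct an
equilibrium in Section~\ref{Sec:equilibrium} and complete the proofs of
Theorem~\ref{Thm:main} and Corollary~\ref{Cor:KT} in
Section~\ref{Sec:convergence}. The last two sections are supplements:
Section~\ref{Sec:existence} proves Theorem~\ref{Thm:existence}, and
Section~\ref{Sec:example} treats an example in which no smallness is needed.

\section{A one-sided functional inequality}\label{Sec:inequality}

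If all moments of $x$ are finite and $(\varphi_k)$ grows at most polynomially,
then rearranging absolutely convergent sums gives
\begin{equation}\label{eq:weak}
 \sum_k\varphi_k\CC_k(x)=\frac12B(x,x),\qquad
 B(x,y)\coloneqq\sum_{k,\ell}a_{k,\ell}x_ky_\ell
 (\varphi_{k+\ell}-\varphi_k-\varphi_\ell).
\end{equation}
The bilinear form $B$ is symmetric. We use the convention $\sgn0=1$.

\begin{lemma}\label{Lem:key}
Let $c,d$ be non-negative sequences with all moments finite, let $h=c-d$ and let
$\mu\geq1$. Then
\begin{equation}\label{eq:key}
 \sum_kk^\mu\sgn(h_k)\bigl(\CC_k(c)-\CC_k(d)\bigr)
 \leq2^{\mu+1}A_*\norm{d}_{\mu+\beta}\norm{h}_\mu
 +b_\mu A_*\norm{h}_1\norm{h}_{\mu+\lambda},
\end{equation}
where $b_1=0$ and $b_\mu=2(2^\mu-1)$ for $\mu>1$.
\end{lemma}

\begin{proof}
Let $w_k=\min\{c_k,d_k\}$ and write $c=w+u$ and $d=w+v$, so that $u$ and $v$ are
the positive and negative parts of $h$. With $\varphi_k=k^\mu\sgn(h_k)$, the
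left-hand side of \eqref{eq:key} equals
\begin{equation*}
 \tfrac12B(c,c)-\tfrac12B(d,d)=B(h,w)+\tfrac12\bigl(B(u,u)-B(v,v)\bigr).
\end{equation*}
We have $\abs{\varphi_k}=k^\mu$, with $\varphi_k=k^\mu$ where $u_k>0$ and
$\varphi_k=-k^\mu$ where $v_k>0$. Hence
\begin{align}
 B(h,w)&\leq\sum_{k,\ell}a_{k,\ell}\abs{h_k}w_\ell
 \bigl[(k+\ell)^\mu-k^\mu+\ell^\mu\bigr],\label{eq:mixed}\\
 \tfrac12\bigl(B(u,u)-B(v,v)\bigr)&\leq\frac12\sum_{k,\ell}a_{k,\ell}
 (u_ku_\ell+v_kv_\ell)\bigl[(k+\ell)^\mu-k^\mu-\ell^\mu\bigr].\label{eq:self}
\end{align}
Put $n=\max\{k,\ell\}$. Since $(k+\ell)^\mu-k^\mu$ is non-decreasing in $k$, and
$(1+z)^\mu-1\leq(2^\mu-1)z$ on $[0,1]$ by convexity,
\begin{equation}\label{eq:convex}
 (k+\ell)^\mu-k^\mu\leq(n+\ell)^\mu-n^\mu\leq(2^\mu-1)\ell n^{\mu-1}.
\end{equation}
As $n\leq k\ell$, the bracket in \eqref{eq:mixed} is at most
$2^\mu k^{\mu-1}\ell^\mu$. Together with $a_{k,\ell}\leq2A_*k\ell^\beta$ and
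$w\leq d$, this gives the first term in \eqref{eq:key}.

The bracket in \eqref{eq:self} vanishes for $\mu=1$. For $\mu>1$ the summands are
symmetric and non-negative, so that $\frac12\sum_{k,\ell}\leq\sum_{\ell\leq k}$.
For $\ell\leq k$ we have $a_{k,\ell}\leq2A_*k^{1+\lambda}$, and the bracket is at
most $(2^\mu-1)\ell k^{\mu-1}$ by \eqref{eq:convex}. Since
$u_ku_\ell+v_kv_\ell\leq\abs{h_k}\abs{h_\ell}$, this gives the second term.
\end{proof}

Terms of order $\mu+\lambda$ are absorbed by the removal. Precisely, for
$\mu\geq1$ and $M\geq0$,
\begin{equation}\label{eq:absorb}
 M\norm{x}_{\mu+\lambda}-R_*\norm{x}_{\mu+\gamma}
 \leq D\norm{x}_1-2R_*\norm{x}_\mu\qquad\text{for all }x\in\ell^1_{\mu+\gamma}.
\end{equation}
This holds term by term with
$D=\max_kk^{\mu-1}(Mk^\lambda+2R_*-R_*k^\gamma)$, which is finite because
$\gamma>\lambda\geq0$.

\section{Existence and moments of an equilibrium}\label{Sec:equilibrium}

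For $N\in\N$ let $F^N$ be obtained from $F$ by setting $a_{k,\ell}=0$ for
$k+\ell>N$ and $s_k=0$ for $k>N$. This is a polynomial vector field on $\R^N$,
which we identify with the sequences vanishing for $k>N$. The truncated kernel
still satisfies \eqref{eq:a}. For $x\in[0,\infty)^N$ and $\mu\geq1$, identity
\eqref{eq:weak} with $\varphi_k=k$ and Lemma~\ref{Lem:key} with $d=0$ give,
respectively,
\begin{align}
 \sum_kkF^N_k(x)&\leq R_*(\sigma_1-\norm{x}_1),\label{eq:mass}\\
 \sum_kk^\mu F^N_k(x)&\leq R_*\sigma_\mu
 +b_\mu A_*\norm{x}_1\norm{x}_{\mu+\lambda}-R_*\norm{x}_{\mu+\gamma}.
 \label{eq:moment}
\end{align}

\begin{proposition}\label{Prop:equilibrium}
Under \eqref{eq:a}--\eqref{eq:s} there is an equilibrium $Q$ with all moments
finite. If \eqref{eq:small} holds, it can be chosen with
$\norm{Q}_{1+\beta}\leq\frac52\sigma_m$.
\end{proposition}

\begin{proof}
On the compact convex set $\Sigma=\{x\in[0,\infty)^N:\norm{x}_1\leq\sigma_1\}$ we
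have $F^N_k(x)\geq-Lx_k$ for some constant $L=L(N)\geq R_*$. By this and
\eqref{eq:mass}, the map $x\mapsto x+F^N(x)/L$ sends $\Sigma$ into itself.
Brouwer's fixed point theorem provides $Q^N\in\Sigma$ with $F^N(Q^N)=0$, and
\eqref{eq:moment} yields
\begin{equation}\label{eq:QN}
 0\leq R_*\sigma_\mu+b_\mu A_*\sigma_1\norm{Q^N}_{\mu+\lambda}
 -R_*\norm{Q^N}_{\mu+\gamma}.
\end{equation}
By \eqref{eq:absorb} we get $2R_*\norm{Q^N}_\mu\leq R_*\sigma_\mu+D\sigma_1$ for
every $\mu\geq1$, with $D$ independent of $N$. A subsequence therefore converges
componentwise to some $Q\geq0$, whose moments are finite by Fatou's lemma. The
bound for $\mu=3$ shows that $a_{k,\ell}Q^N_\ell=O(\ell^{-2})$ for fixed $k$,
uniformly in $N$. Thus $F_k(Q)=\lim F^N_k(Q^N)=0$ by dominated convergence.

If \eqref{eq:small} holds, take $\mu=m\in[1,2]$ in \eqref{eq:QN}. Since
$b_mA_*\sigma_1\leq6A_*\sigma_m\leq\frac35R_*$ and $\lambda<\gamma$, we find
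$\norm{Q^N}_{m+\gamma}\leq\frac52\sigma_m$. As $1+\beta\leq m+\gamma$, Fatou's
lemma gives the claim.
\end{proof}

\section{Uniqueness of the equilibrium and convergence}\label{Sec:convergence}

Let $c,d$ be solutions and $h=c-d$. For $t>\tau>0$ we have
$\abs{h_k(t)}-\abs{h_k(\tau)}=\int_\tau^t\sgn(h_k)h_k'$, because $h_k'=0$ almost
everywhere on $\{h_k=0\}$. Since $h\in C^1((0,\infty),\ell^1_\mu)$, we may
multiply by $k^\mu$ and sum under the integral. So $\norm{h}_\mu$ is locally
absolutely continuous on $(0,\infty)$. By Lemma~\ref{Lem:key} and \eqref{eq:r},
for every $\mu\geq1$ and almost every $t>0$,
\begin{equation}\label{eq:difference}
 \ddt\norm{h}_\mu\leq2^{\mu+1}A_*\norm{d}_{\mu+\beta}\norm{h}_\mu
 +b_\mu A_*\norm{h}_1\norm{h}_{\mu+\lambda}-R_*\norm{h}_{\mu+\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $d=Q$ be the equilibrium of Proposition~\ref{Prop:equilibrium}. As $b_1=0$,
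inequality \eqref{eq:difference} with $\mu=1$ gives
\begin{equation*}
 \ddt\norm{h}_1\leq\bigl(4A_*\norm{Q}_{1+\beta}-R_*\bigr)\norm{h}_1
 \leq-\kappa\norm{h}_1.
\end{equation*}
This proves \eqref{eq:contraction}. If $c$ is itself an equilibrium,
\eqref{eq:contraction} forces $c=Q$.

Now let $\mu\geq1$ and $t\geq1$. Since $\norm{h(t)}_1\leq\norm{h(1)}_1$, we can
combine \eqref{eq:difference} with \eqref{eq:absorb} for
$M=2^{\mu+1}A_*(\norm{Q}_{\mu+\beta}+\norm{h(1)}_1)$ and obtain
\begin{equation*}
 \ddt\norm{h}_\mu+2R_*\norm{h}_\mu\leq D\norm{h}_1
 \leq D\norm{h(1)}_1\ee^{-\kappa(t-1)}.
\end{equation*}
Because $\kappa\leq R_*$, integration yields
\begin{equation*}
 \norm{h(t)}_\mu\leq\Bigl(\norm{h(1)}_\mu+\frac{D}{R_*}\norm{h(1)}_1\Bigr)
 \ee^{-\kappa(t-1)}.
\end{equation*}
Hence \eqref{eq:convergence} holds for any $T_c\geq1$ such that the bracket is at
most $\ee^{\kappa(T_c-1)}$.
\end{proof}

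It remains to compare the smallness conditions.

\begin{proof}[Proof of Corollary~\ref{Cor:KT}]
It suffices to show that $16A_*\sigma_m<R_*$. Under the first condition in
\eqref{eq:KT} this is clear, since $m\leq\nu$. The second condition implies
$16A_*(\sigma_1^\rho\sigma_\nu)^{1/(1+\rho)}<R_*$. By H\"older's inequality,
\begin{equation*}
 \sigma_n\leq(\sigma_1^\rho\sigma_\nu)^{\frac1{1+\rho}}\qquad\text{for}\qquad
 n=\frac{\rho+\nu}{1+\rho}=\nu-\frac{\gamma}{1+\rho}.
\end{equation*}
The two expressions for $n$ show that $n\geq1$ and $n\geq1+\beta-\gamma$.
Therefore $\sigma_m\leq\sigma_n$.
\end{proof}

\section{Existence of a solution}\label{Sec:existence}

We use the customary truncation and compactness scheme \cite{BaC90,KuT18}. Higher
moments are generated by a time-dependent weight, a device familiar from the
Boltzmann equation, see e.g.\ \cite{ACGM13}.

\begin{proof}[Proof of Theorem~\ref{Thm:existence}]
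\emph{Uniform bounds.} Let $c^N$ solve $\ddt c^N=F^N(c^N)$ in $\R^N$ with
$c^N_k(0)=\cin_k$ for $k\leq N$. It stays non-negative, since $F^N_k(x)\geq0$
whenever $x\geq0$ and $x_k=0$. By \eqref{eq:mass} it is global, with
$\norm{c^N(t)}_1\leq M_1\coloneqq\max\{\norm{\cin}_1,\sigma_1\}$. Fix $\eta,T>0$
and put $n=1+\eta T$. For $t\in[0,T]$, inequality \eqref{eq:moment} gives
\begin{equation*}
 \ddt\sum_kk^{1+\eta t}c^N_k\leq R_*\sigma_n+\sum_kk^{1+\eta t}c^N_k
 \bigl(\eta\log k+2^{n+1}A_*M_1k^\lambda-R_*k^\gamma\bigr).
\end{equation*}
The bracket is negative for all but finitely many $k$, and $c^N_k\leq M_1$. So
the right-hand side is bounded above uniformly in $N$ and $t\in[0,T]$, and hence
so is $\norm{c^N(t)}_{1+\eta t}$. Since $\eta$ is arbitrary,
\begin{equation}\label{eq:generation}
 \sup_N\sup_{\tau\leq t\leq T}\norm{c^N(t)}_\mu<\infty
 \qquad\text{for all }\mu\geq1\text{ and }0<\tau<T.
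\end{equation}

\emph{Passage to the limit.} As $a_{k,\ell}\leq2A_*k\ell$, each $F^N_k(c^N(t))$
is bounded uniformly in $N$ and $t\geq0$. By the Arzel\`a--Ascoli theorem, along
a diagonal subsequence each $c^N_k$ converges locally uniformly on $[0,\infty)$
to some $c_k$. The limit inherits the mass bound and \eqref{eq:generation}. For
$t>0$ we have $F^N_k(c^N(t))\to F_k(c(t))$ as in
Proposition~\ref{Prop:equilibrium}, so $c_k(t)=\cin_k+\int_0^tF_k(c)$ by bounded
convergence.

\emph{Regularity.} By \eqref{eq:generation}, the functions $c_k$ and
$g_k\coloneqq\CC_k(c)+s_k$ are continuous on $(0,\infty)$ and decay faster than
any power of $k$, locally uniformly in $t>0$. (In each summand of the gain term,
one index is at least $k/2$.) Thus $c_k'=g_k-r_kc_k$ for $t>0$, and variation of
constants gives
\begin{equation*}
 0\leq r_kc_k(t)=r_k\ee^{-r_kt/2}c_k(t/2)
 +\int_{t/2}^tr_k\ee^{-r_k(t-\theta)}g_k(\theta)\,\dd\theta
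 \leq\frac2t\,c_k(t/2)+\sup_{[t/2,t]}\abs{g_k}.
\end{equation*}
The continuous functions $c_k'$ therefore have the same decay in $k$. It follows
that $c\in C^1((0,\infty),\ell^1_\mu)$ for all $\mu$, so $c$ is a solution.

\emph{Uniqueness.} Let $d$ be any solution. We use \eqref{eq:weak} with the
subadditive sequence $\varphi_k=k\chi_{\{k\leq N\}}$, integrate in time and let
$N\to\infty$ to get $\norm{d(t)}_1\leq\norm{d(0)}_1+R_*\sigma_1t$. Together with
componentwise continuity and Scheff\'e's lemma, this shows that $d(t)\to d(0)$ in
$\ell^1_1$ as $t\to0$. The choice $\varphi_k=k$ gives
$\ddt\norm{d}_1\leq R_*(\sigma_1-\norm{d}_{1+\gamma})$, so $\norm{d}_{1+\gamma}$
is integrable on bounded time intervals. If $\beta\leq\gamma$ and $c(0)=d(0)$,
then \eqref{eq:difference} with $\mu=1$ yields
\begin{equation*}
 \norm{c(t)-d(t)}_1\leq\norm{c(\tau)-d(\tau)}_1
 \exp\Bigl(4A_*\int_0^t\norm{d(\theta)}_{1+\gamma}\,\dd\theta\Bigr)
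 \longrightarrow0\quad\text{as }\tau\to0.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The continuity at $t=0$ just proved holds for all admissible $\beta$ and
$\gamma$. Hence \eqref{eq:contraction} extends to $\tau=0$, that is,
$\norm{c(t)-Q}_1\leq\ee^{-\kappa t}\norm{\cin-Q}_1$ for all $t\geq0$.
\end{remark}

\section{An example without smallness}\label{Sec:example}

In \cite[Section~6]{KuT18} the system in which only $a_{1,1}$ is non-zero is
solved explicitly. Its solutions converge for every source, although the
criterion of \cite{KuT18} fails for large sources. The present argument covers
this example, and more generally every kernel satisfying \eqref{eq:a} with
$a_{k,\ell}=0$ for $k\neq\ell$. Indeed, in the proof of Lemma~\ref{Lem:key} with
$\mu=1$ we then have
\begin{equation*}
 B(h,w)=\sum_ka_{k,k}w_k\bigl(h_k\varphi_{2k}-2k\abs{h_k}\bigr)\leq0,
\end{equation*}
so that $\ddt\norm{h}_1\leq-R_*\norm{h}_1$ for the difference of any two
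solutions. Condition \eqref{eq:small} served only to obtain such an inequality.
For these kernels, the conclusions of Theorem~\ref{Thm:main} therefore hold with
$\kappa=R_*$ under \eqref{eq:a}--\eqref{eq:s} alone.

\end{document}
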